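\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{cite}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\pd}{pd}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=2pt,topsep=3pt}

\title{Intersecting families and the Prague dimension of Kneser graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the Prague dimension of the Kneser graph $K(n,k)$.
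Poljak, Pultr, and R\"odl showed that it has order $\log\log n$ when $k$ is fixed.
K\"orner obtained an upper bound with leading constant $k/2$, which was conjectured to be best possible.
We prove this conjecture: for every fixed $k\ge2$,
\[
\pd K(n,k)=\left(\frac k2+o(1)\right)\log_2\log_2 n.
\]
We also show that the behavior changes when $k$ grows with $n$.
For every constant $C$, the Prague dimension of $K(n,k)$ has order
\[
k\min\left\{k,\frac{\log n}{\log\log n}\right\}
\]
throughout the range $k^5\le n\le2^{k^C}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Prague dimension is the counterpart for graphs of the Dushnik--Miller dimension of posets.
In a \emph{direct product} of graphs, two vertices are adjacent when they are adjacent in every coordinate.
The \emph{Prague dimension} $\pd G$ of a graph $G$ is the least $d$ such that $G$ is isomorphic to an induced subgraph of a direct product of $d$ complete graphs.
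The parameter goes back to Ne\v set\v ril, Pultr, and R\"odl~\cite{NP,NR}, and it is hard to determine even for very symmetric graphs; see, for example,~\cite{LNP,FK,GPW,AJS}.

Throughout, $n$ and $k$ are integers with $k\ge2$, we write $[n]=\{1,\ldots,n\}$, and $\log$ is taken to base $2$.
For $n\ge2k$, the \emph{Kneser graph} $K(n,k)$ has vertex set $\binom{[n]}k$, and its edges join disjoint sets.
Every finite graph is an induced subgraph of a Kneser graph, so these graphs are a natural test case.

Poljak, Pultr, and R\"odl~\cite{PPR1} proved that, for fixed $k$,
\[
(1-o(1))\log\log n\le\pd K(n,k)\le C_k\log\log n
\]
with $C_k=O(k^3)$.
They later lowered the constant by means of qualitatively independent partitions~\cite{PPR2}.
Gargano, K\"orner, and Vaccaro~\cite{GKV} found the exponential growth rate of the largest families of such partitions, and K\"orner obtained the upper bound $(k/2+o(1))\log\log n$.
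This bound was conjectured to be tight, that is,
\begin{equation*}\tag{K}\label{eq:K}
\lim_{n\to\infty}\frac{\pd K(n,k)}{\log\log n}=\frac k2
\qquad\text{for every }k\ge2.
\end{equation*}
For K\"orner's bound and the conjecture we refer to F\"uredi~\cite{Furedi}, who also derived a bound of order $\log\log n$ from the dimension theory of posets.
The information-theoretic background is surveyed in~\cite{KO}.
The bounds above meet when $k=2$.
To our knowledge, every case $k\ge3$ has remained open.

Our first result establishes~\eqref{eq:K}, with a lower bound that is explicit in both parameters.

\begingroup
\renewcommand{\thetheorem}{\ref*{thm:main}}
\begin{theorem}
For all $k\ge2$ and $n\ge2k$,
\[
\pd K(n,k)\ge\frac k2\bigl(\log\log n-\log(4k\log\log n)\bigr).
\]
For every fixed $k\ge2$, we have $\pd K(n,k)=(k/2+o(1))\log\log n$ as $n\to\infty$.
\end{theorem}
\endgroup

Our approach shares ingredients with the disproof of the Kelly--Trotter conjecture by Dong and Wang~\cite{DW}, which builds on work of Spencer~\cite{Spencer} and of Ho\c sten and Morris~\cite{HM}.
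In their argument, each point of a ground set carries an intersecting family of sets of coordinates, and the coordinates are also split into color classes.
They construct such structures from a matrix in which any two columns show all pairs of symbols, and they measure the construction against the number of maximal intersecting families.
We make the same comparison for Kneser graphs.
Here every vertex splits the $d$ coordinates into $k$ classes, and the two smallest classes contain at most $2d/k$ coordinates together.
We count intersecting families only by their behavior on pairs of sets of this total size, and this count produces the constant $k/2$.

It is natural to ask whether $k\log\log n$ remains the right order when $k$ grows with $n$.
Our second result shows that it does not, and it gives the order of magnitude in a wide range.

\begingroup
\renewcommand{\thetheorem}{\ref*{thm:uniform}}
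\begin{theorem}
For every $C\ge1$, there is a constant $C'$ such that
\[
\frac k5\min\left\{k,\frac{\log n}{\log\log n}\right\}
\le\pd K(n,k)\le
C'k\min\left\{k,\frac{\log n}{\log\log n}\right\}
\]
whenever $k\ge2$ and $k^5\le n\le2^{k^C}$.
\end{theorem}
\endgroup

In particular, the Prague dimension stays of order $k^2$ while $n$ increases from $k^k$ to $2^{k^C}$.
Table~\ref{tab:status} lists these results together with the ranges that we leave open.

\section{Packing systems and Kneser graphs}\label{sec:systems}

A \emph{representation of length $d$} of $K(n,k)$ is a sequence $\varphi_1,\ldots,\varphi_d$ of colorings of $\binom{[n]}k$ such that
\[
A\cap B\ne\varnothing
\quad\Longleftrightarrow\quad
\varphi_i(A)=\varphi_i(B)\ \text{for some }i\in[d].
\]
Distinct vertices of $K(n,k)$ have distinct neighborhoods, so a representation gives them distinct color vectors.
Hence $\pd K(n,k)$ is the least length of a representation.

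A family of sets is \emph{intersecting} if any two of its members, equal or not, have a common element.
Families $\F_x$, $x\in A$, have \emph{disjoint representatives} if there are pairwise disjoint sets $S_x\in\F_x$, $x\in A$.

\begin{definition}\label{def:system}
An \emph{$(n,k)$-packing system on $[d]$} is a sequence $\F_1,\ldots,\F_n$ of intersecting families of subsets of $[d]$ such that, for every $A\in\binom{[n]}k$, the families $\F_x$, $x\in A$, have disjoint representatives.
\end{definition}

\begin{proposition}\label{prop:system-bound}
If $n\ge2k$ and there is an $(n,k)$-packing system on $[d]$, then $\pd K(n,k)\le d$.
\end{proposition}

\begin{proof}
For each $A\in\binom{[n]}k$, fix disjoint representatives $S_x(A)\in\F_x$, $x\in A$.
Let $\varphi_i(A)=x$ if $i\in S_x(A)$, and let $\varphi_i(A)=\min A$ if there is no such $x$.
Since $\varphi_i(A)\in A$, disjoint sets never share a color.
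If $x\in A\cap B$, then there is an $i\in S_x(A)\cap S_x(B)$, and $\varphi_i(A)=x=\varphi_i(B)$.
\end{proof}

In an arbitrary representation, the members of a color class need not have a common element.
The next two lemmas allow us to disregard such classes.
Given a representation, let $\mathcal C_i(A)$ be the color class of $A$ under $\varphi_i$; it is an intersecting family.
For $x\in A$, define
\[
I(A,x)=\Bigl\{i\in[d]:\bigcap_{B\in\mathcal C_i(A)}B=\{x\}\Bigr\}.
\]
For fixed $A$, the sets $I(A,x)$, $x\in A$, are pairwise disjoint.

\begin{lemma}\label{lem:exceptional}
Let $x\in A\in\binom{[n]}k$.
There is a set $E(A,x)\subseteq[n]\setminus\{x\}$ of size at most $dk$ such that
\[
I(A,x)\cap I(B,x)\ne\varnothing
\]
for every $B\in\binom{[n]}k$ with $x\in B$ and $B\cap E(A,x)=\varnothing$.
\end{lemma}

\begin{proof}
Let $i\notin I(A,x)$.
If all members of $\mathcal C_i(A)$ contain some $y\ne x$, let $E_i=\{y\}$.
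Otherwise they have no common element, and we let $E_i$ be a member that does not contain $x$.
In both cases, $x\notin E_i$, $|E_i|\le k$, and $E_i$ meets every member of $\mathcal C_i(A)$.
Let $E(A,x)$ be the union of these sets.

Now let $B$ be as in the statement.
Since $x\in A\cap B$, we have $B\in\mathcal C_i(A)$ for some $i$.
As $B$ avoids $E(A,x)$, this $i$ belongs to $I(A,x)$.
Since $\mathcal C_i(B)=\mathcal C_i(A)$, it also belongs to $I(B,x)$.
\end{proof}

The following fact about set mappings is standard.

\begin{lemma}\label{lem:free}
Let $Y$ be a finite set, and for each $x\in Y$ let $E_x$ be a set of size at most $b$ with $x\notin E_x$.
Then there is a set $X\subseteq Y$ with $|X|\ge|Y|/(2b+1)$ such that $X\cap E_x=\varnothing$ for every $x\in X$.
\end{lemma}

\begin{proof}
Join $x,y\in Y$ if $y\in E_x$ or $x\in E_y$.
Every subgraph of this graph has average degree at most $2b$, so the graph is $(2b+1)$-colorable.
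Take a largest color class.
\end{proof}

We obtain a converse of Proposition~\ref{prop:system-bound}.

\begin{proposition}\label{prop:extraction}
If $\pd K(n,k)=d$, then there is an $(n',k)$-packing system on $[d]$ with
\[
n'\ge\frac{n}{2^{d+1}dk+1}.
\]
\end{proposition}

\begin{proof}
Fix a representation of length $d$.
For $x\in[n]$, let $\F_x$ consist of the sets $S\subseteq[d]$ with the following property: for every $E\subseteq[n]\setminus\{x\}$ with $|E|\le dk$, there is a $k$-set $B$ such that $x\in B$, $B\cap E=\varnothing$, and $I(B,x)=S$.

Let $S,S'\in\F_x$.
Choose $A\ni x$ with $I(A,x)=S$, and then choose $B\ni x$ with $B\cap E(A,x)=\varnothing$ and $I(B,x)=S'$.
By Lemma~\ref{lem:exceptional}, $S\cap S'\ne\varnothing$.
Thus $\F_x$ is intersecting.

For each $S\notin\F_x$, some subset of $[n]\setminus\{x\}$ of size at most $dk$ meets every $k$-set $B\ni x$ with $I(B,x)=S$.
Choose one such subset for each $S$, and let $E_x$ be their union.
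Then $|E_x|\le2^ddk$, and $I(B,x)\in\F_x$ whenever $x\in B$ and $B\cap E_x=\varnothing$.
Let $X\subseteq[n]$ be given by Lemma~\ref{lem:free}.
For every $A\in\binom Xk$, the sets $I(A,x)$ are disjoint representatives of the families $\F_x$, $x\in A$.
Hence the families $\F_x$, $x\in X$, form the required system.
\end{proof}

\section{The asymptotics for fixed \texorpdfstring{$k$}{k}}\label{sec:fixed}

In this section, we prove~\eqref{eq:K}.
By Proposition~\ref{prop:extraction}, the lower bound reduces to bounding the size of a packing system.

We use the set-pair inequality of Bollob\'as~\cite{Bollobas}.
It states that if $(S_j,T_j)$, $j\in J$, are pairs of finite sets such that $S_i\cap T_j=\varnothing$ exactly when $i=j$, then
\begin{equation}\label{eq:bollobas}
\sum_{j\in J}\binom{|S_j|+|T_j|}{|S_j|}^{-1}\le1.
\end{equation}
The idea of counting intersecting families by applying a set-pair inequality to a minimal generating subfamily is due to Balogh, Das, Delcourt, Liu, and Sharifzadeh~\cite{BDDLS}.
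We apply it with a restriction on the total size of a pair.
For an integer $m\ge0$ and a family $\F$ of subsets of $[d]$, define
\[
N_m(\F)=\{T\subseteq[d]:S\cap T=\varnothing\text{ and }|S|+|T|\le m\text{ for some }S\in\F\}.
\]

\begin{lemma}\label{lem:generators}
Every family $\F$ of subsets of $[d]$ has a subfamily $\G$ with $|\G|\le2^m$ and $N_m(\G)=N_m(\F)$.
\end{lemma}

\begin{proof}
Let $\G\subseteq\F$ be minimal with $N_m(\G)=N_m(\F)$.
For each $S\in\G$, choose
\[
T_S\in N_m(\G)\setminus N_m(\G\setminus\{S\}).
\]
Then $S\cap T_S=\varnothing$ and $|S|+|T_S|\le m$.
If $S'\in\G\setminus\{S\}$ and $|S'|=|S|$, then $|S'|+|T_S|\le m$, and so $S'\cap T_S\ne\varnothing$ by the choice of $T_S$.
Thus~\eqref{eq:bollobas} applies to the pairs $(S,T_S)$ with $|S|=s$, and it shows that there are at most $\binom ms$ of them.
Summing over $0\le s\le m$ gives $|\G|\le2^m$.
\end{proof}

\begin{proposition}\label{prop:count}
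If there is an $(n,k)$-packing system on $[d]$, then
\[
n\le(k-1)\,2^{d\,2^{2d/k}}.
\]
\end{proposition}

\begin{proof}
Let $m=\lfloor2d/k\rfloor$, and let $\G_x\subseteq\F_x$ be given by Lemma~\ref{lem:generators}.
The members of $\G_x$ are nonempty, so $\G_x$ is determined by a list of $2^m$ subsets of $[d]$, padded with empty sets.
Hence there are at most $2^{d2^m}$ possibilities for $\G_x$.

Suppose that $\G_x$ is the same for all $x$ in some $k$-set $A$.
Take disjoint representatives for $A$, and let $S_x\in\F_x$ and $S_y\in\F_y$ be the two smallest.
The $k$ representatives have total size at most $d$, so $|S_x|+|S_y|\le m$.
Therefore
\[
S_y\in N_m(\F_x)=N_m(\G_x)=N_m(\G_y)=N_m(\F_y).
\]
Then $S_y$ is disjoint from a member of the intersecting family $\F_y$, a contradiction.
Thus each possibility occurs at most $k-1$ times.
\end{proof}

We turn to constructions.
For $\ell\ge2$, a $d\times\ell$ matrix $M=(m_{ip})$ with entries in $[q]$ is a \emph{covering array} if
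\[
\{(m_{ip},m_{ip'}):i\in[d]\}=[q]^2
\qquad\text{for all distinct }p,p'\in[\ell].
\]
Equivalently, its columns are pairwise qualitatively independent partitions of $[d]$ into $q$ parts.
By the theorem of Gargano, K\"orner, and Vaccaro~\cite{GKV}, for fixed $q\ge2$ and $\ell\to\infty$, there are covering arrays with
\begin{equation}\label{eq:GKV}
d=\left(\frac q2+o(1)\right)\log\ell.
\end{equation}
The next lemma plays the role of~\cite[Lemma~3.1]{DW}.
Its case in which each family consists of one singleton is the known link between Kneser graphs and qualitative independence.

\begin{lemma}\label{lem:array}
Let $M$ be a $d\times\ell$ covering array over $[q]$.
For $p\in[\ell]$ and $x\in[n]$, let $\G_{p,x}$ be an intersecting family of subsets of $[q]$.
Suppose that, for every $A\in\binom{[n]}k$, there is a $p\in[\ell]$ such that the families $\G_{p,x}$, $x\in A$, have disjoint representatives.
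Then there is an $(n,k)$-packing system on $[d]$.
\end{lemma}

\begin{proof}
Write $M_p(G)=\{i\in[d]:m_{ip}\in G\}$, and let
\[
\F_x=\{M_p(G):p\in[\ell],\ G\in\G_{p,x}\}.
\]
Let $G\in\G_{p,x}$ and $G'\in\G_{p',x}$.
If $p\ne p'$, then $M_p(G)$ meets $M_{p'}(G')$ because $G$ and $G'$ are nonempty.
If $p=p'$, then they meet because $G\cap G'\ne\varnothing$ and every symbol occurs in column $p$.
Thus $\F_x$ is intersecting.
Finally, $M_p$ sends disjoint sets to disjoint sets.
\end{proof}

\begin{theorem}\label{thm:main}
For all $k\ge2$ and $n\ge2k$,
\[
\pd K(n,k)\ge\frac k2\bigl(\log\log n-\log(4k\log\log n)\bigr).
\]
For every fixed $k\ge2$, we have $\pd K(n,k)=(k/2+o(1))\log\log n$ as $n\to\infty$.
\end{theorem}

\begin{proof}
Let $d=\pd K(n,k)$ and $L=\log\log n\ge1$.
For the first assertion, we may assume that $d\le kL/2$.
By Propositions~\ref{prop:extraction} and~\ref{prop:count},
\[
n\le(2^{d+1}dk+1)(k-1)\,2^{d\,2^{2d/k}}\le2^{d+1}dk^2\,2^{d\,2^{2d/k}}.
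\]
Since $1+\log d\le d$, it follows that
\[
\log n\le d\,2^{2d/k}+2d+2\log k\le(3d+2k)\,2^{2d/k}\le4kL\,2^{2d/k}.
\]
Hence $2d/k\ge L-\log(4kL)$, as claimed.

The matching upper bound is K\"orner's, and we include a proof for completeness.
Let $\ell=\lceil ke^k\ln n\rceil$, and choose maps $h_1,\ldots,h_\ell:[n]\to[k]$ independently and uniformly at random.
Each map is injective on a given $k$-set with probability $k!/k^k>e^{-k}$.
Since $n^k(1-e^{-k})^\ell<1$, there is a choice for which some $h_p$ is injective on each $k$-set.
Apply Lemma~\ref{lem:array} with $q=k$ and $\G_{p,x}=\{\{h_p(x)\}\}$.
For fixed $k$, Proposition~\ref{prop:system-bound} and~\eqref{eq:GKV} give
\[
\pd K(n,k)\le\left(\frac k2+o(1)\right)\log\ell=\left(\frac k2+o(1)\right)\log\log n.\qedhere
\]
\end{proof}

\section{The order of magnitude for growing \texorpdfstring{$k$}{k}}\label{sec:growing}

In this section, we prove Theorem~\ref{thm:uniform}.
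We begin with the lower bound, which comes from a second obstruction: there may be $k$ points that all depend on the same $k-1$ coordinates.

\begin{proposition}\label{prop:hall}
If $n\ge k^5$, then
\[
\pd K(n,k)\ge\frac k5\min\left\{k,\frac{\log n}{\log\log n}\right\}.
\]
\end{proposition}

\begin{proof}
Fix a representation of length $d$, and let $s=d/k$.
We may assume that $s\le k/2$, so that $2dk\le k^3$.
Every $k$-set $B$ has an element $x$ with $|I(B,x)|\le s$.
Hence, for all but at most $k-1$ elements $x\in[n]$, we can choose a $k$-set $B_x\ni x$ such that $S_x=I(B_x,x)$ has size at most $s$.
Apply Lemma~\ref{lem:free} to these elements with $E_x=E(B_x,x)$.
The resulting set $X$ satisfies
\begin{equation}\label{eq:free-size}
n\le k-1+(k^3+1)|X|.
\end{equation}

Let $A\in\binom Xk$.
By Lemma~\ref{lem:exceptional}, $I(A,x)$ meets $S_x$ for every $x\in A$.
The sets $I(A,x)$ are pairwise disjoint, so $|\bigcup_{x\in A}S_x|\ge k$.
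Thus a set $R\subseteq[d]$ with $|R|<k$ contains $S_x$ for at most $k-1$ elements $x\in X$.

If $d<k$, then $R=[d]$ gives $|X|\le k-1$, and~\eqref{eq:free-size} gives $n\le k^4$, a contradiction.
Hence $d\ge k$.
Choose $R\in\binom{[d]}{k-1}$ uniformly at random.
For $x\in X$,
\[
\Pr(S_x\subseteq R)=\prod_{j=0}^{|S_x|-1}\frac{k-1-j}{d-j}\ge\left(\frac{k}{2d}\right)^{s}=(2s)^{-s}.
\]
Therefore $|X|\le(k-1)(2s)^s$, and~\eqref{eq:free-size} yields $n\le k^4(2s)^s$.
Since $n\ge k^5$, we obtain $s\log(2s)\ge\frac15\log n$.
If $2s\le\log n$, this implies $s\ge\log n/(5\log\log n)$.
If $2s>\log n$, the same inequality is immediate.
\end{proof}

It remains to construct packing systems that match the two terms of the minimum.

\subsection{The case of small \texorpdfstring{$k$}{k}}\label{subsec:small}

The maps used in Theorem~\ref{thm:main} are injective with exponentially small probability.
Following the majority scheme of Upfal and Wigderson~\cite{UW}, we instead give each point three symbols and let it use any two.

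\begin{proposition}\label{prop:small}
For all $n\ge2k$,
\[
\pd K(n,k)\le(400k)^2\left(1+\left\lceil\frac{\log\log n}{\log k}\right\rceil\right).
\]
\end{proposition}

\begin{proof}
Let $q$ be a power of $2$ with $200k\le q<400k$, and let $\ell=\lceil k\log n\rceil$.
Choose sets $G_{p,x}\in\binom{[q]}3$ independently and uniformly at random for $p\in[\ell]$ and $x\in[n]$.
The family $\G_{p,x}=\binom{G_{p,x}}2$ is intersecting.

Fix $p$ and a $k$-set $A$.
By Hall's theorem, the families $\G_{p,x}$, $x\in A$, have disjoint representatives unless, for some $t\ge1$, some $t$ of the sets $G_{p,x}$ have a union of size less than $2t$.
The probability of this is at most
\[
\sum_{t=1}^k\binom kt\binom q{2t}\left(\frac{2t}q\right)^{3t}
\le\sum_{t=1}^k\left(\frac{2e^3k}{q}\right)^t
\le\sum_{t\ge1}4^{-t}=\frac13.
\]
Since $n^k3^{-\ell}<1$, some choice of the sets satisfies the hypothesis of Lemma~\ref{lem:array}.

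We use a classical covering array.
Let $m=1+\lceil\log\log n/\log k\rceil$, so that $q^m\ge q\log n\ge\ell$.
Index the columns by $\ell$ distinct vectors $v\in\mathbb F_q^m$ and the rows by $(j,a,b)\in[m]\times\mathbb F_q^2$, and let the entry be $av_j+b$.
If $v_j\ne v'_j$, then the rows with first index $j$ show every pair of symbols in columns $v$ and $v'$.
Lemma~\ref{lem:array} and Proposition~\ref{prop:system-bound} now give $\pd K(n,k)\le mq^2$.
\end{proof}

\subsection{The case of large \texorpdfstring{$k$}{k}}\label{subsec:large}

Throughout this subsection, $n$ exceeds a sufficiently large absolute constant and $\sqrt{\ln n}\le k\le n/2$.
Define
\[
u=\lfloor(\ln n)^{1/40}\rfloor,\qquad r=u^2,\qquad
w=\left\lceil\frac{4000\ln n}{r\ln r}\right\rceil,\qquad d=400krw.
\]
Then $d=O(k\log n/\log\log n)$, and
\begin{equation}\label{eq:parameters}
k\ge r^{10},\qquad r^{rw}\ge n^{4000},\qquad r^2\le w\le\ln n.
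\end{equation}

Let $\Gamma=\binom{[r]}2$.
For each $x\in[n]$, we shall choose an injection $f_x:\Gamma\times[w]\to[d]$.
Let $T_x$ be its image, so that $|T_x|\le r^2w/2$, and let $T_{x,\gamma}=f_x(\{\gamma\}\times[w])$ for $\gamma\in\Gamma$.
Define
\[
\F_x=\bigcup_{v\in[r]}\bigl\{S\subseteq[d]:|S\cap T_{x,\gamma}|>w/2\text{ for every }\gamma\in\Gamma\text{ with }v\in\gamma\bigr\}.
\]
Any $v,v'\in[r]$ lie in a common pair $\gamma$, so $\F_x$ is intersecting.
For $A\subseteq[n]$, let $H(A)$ be the set of points of $[d]$ that lie in more than $r/100$ of the sets $T_x$, $x\in A$.

\begin{lemma}\label{lem:injections}
The injections can be chosen so that every $A\subseteq[n]$ of size $t$, where $1\le t\le k$, has the following properties:
\begin{enumerate}
\item $|H(A)|<tuw$;
\item for every $R\subseteq[d]$ with $|R|\le tuw$, fewer than $t/2$ elements $x\in A$ satisfy $|T_{x,\gamma}\cap R|\ge w/10$ for at least $r/8$ pairs $\gamma$;
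\item for fewer than $t/2$ elements $x\in A$, there is a set $Y\subseteq A\setminus\{x\}$ with $|Y|\le r^2$ and $|T_x\cap\bigcup_{y\in Y}T_y|\ge rw/80$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the injections independently and uniformly at random.
For any $a$ distinct triples $(x,\gamma,j)$ and any $R\subseteq[d]$, all the values $f_x(\gamma,j)$ lie in $R$ with probability at most $(|R|/d)^a$.
Fix $A$ of size $t$.
Since $3\sum_{t\ge1}n^{t}n^{-2t}<1$, it suffices to show that each property fails with probability at most $n^{-2t}$.
Let
\[
h=tuw,\qquad z=\frac{2k}t\ge2,\qquad\rho=\frac hd=\frac1{200uz}.
\]
There are at most $(e/\rho)^h$ subsets of $[d]$ of size $h$.

Suppose that (i) fails, and let $a=\lceil hr/100\rceil$.
Then some set of size $h$ contains $f_x(\gamma,j)$ for $a$ of the at most $tr^2w/2$ triples with $x\in A$.
For a given set, this has probability at most
\[
\left(\frac{e\,tr^2w\rho}{2a}\right)^a\le\left(\frac{et}{8k}\right)^a\le z^{-hr/100}.
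\]
Hence (i) fails with probability at most
\[
\bigl(200eu\,z^{1-r/100}\bigr)^h\le2^{-hr/200}\le n^{-2t},
\]
where we used $hr=turw\ge trw\ln r\ge4000t\ln n$.

For (ii), we may assume that $|R|=h$.
Since $r^22^w\le4^w\le\rho^{-w/20}$, a given $x$ satisfies the condition in (ii) for a given $R$ with probability at most
\[
\bigl(r^22^w\rho^{w/10}\bigr)^{\lceil r/8\rceil}\le\rho^{rw/160}.
\]
These events are independent for distinct $x$.
We have $e/\rho\le\rho^{-2}$, $2h\le trw/640$, and $\rho\le r^{-1/2}$.
By~\eqref{eq:parameters}, (ii) therefore fails with probability at most
\[
(e/\rho)^h\,2^t\rho^{trw/320}\le2^t\rho^{trw/640}\le2^tr^{-trw/1280}\le n^{-2t}.
\]

For (iii), let $b=\lceil rw/160\rceil$.
Call $x\in A$ \emph{left-covered} if at most $r^2$ sets $T_y$ with $y\in A$ and $y<x$ together contain $b$ points of $T_x$.
Define \emph{right-covered} elements in the same way with $y>x$.
If (iii) fails, then at least $t/4$ elements are left-covered, or at least $t/4$ are right-covered.
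Reveal the injections in increasing order of $x$.
Given the earlier ones, there are at most $k^{r^2}$ relevant unions, each of size at most $r^4w/2$.
By~\eqref{eq:parameters}, the conditional probability that $x$ is left-covered is at most
\[
k^{r^2}\left(\frac{er^2w}{2b}\cdot\frac{r^4w}{2d}\right)^b
\le k^{r^2}\left(\frac{r^4}k\right)^b
\le k^{-b/4}\le r^{-rw/64}\le n^{-60}.
\]
The reverse order gives the same bound for right-covered elements.
Thus (iii) fails with probability at most $2\cdot2^tn^{-15t}\le n^{-2t}$.
\end{proof}

Fix injections as in Lemma~\ref{lem:injections}.

\begin{lemma}\label{lem:trimming}
For every $A\in\binom{[n]}k$, there are sets $V_x\subseteq T_x$ and $J_x\subseteq[r]$, $x\in A$, such that:
\begin{enumerate}
\item every point of $[d]$ lies in at most $r/100$ of the sets $V_x$;
\item $|V_x\cap V_y|\le w/r$ for all distinct $x,y\in A$;
\item $|J_x|\ge r/2$, and $|V_x\cap T_{x,\gamma}|>4w/5$ for every $\gamma\in\Gamma$ that meets $J_x$.
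\end{enumerate}
\end{lemma}

\begin{proof}
Let $A'$ be a nonempty subset of $A$.
By Lemma~\ref{lem:injections}(i), part (ii) of that lemma applies to $A'$ with $R=H(A')$.
Hence some element of $A'$ is counted neither in part (ii) nor in part (iii).
Removing such elements one at a time, we obtain an enumeration $x_1,\ldots,x_k$ of $A$ in which $x_i$ is such an element of $A_i=\{x_1,\ldots,x_i\}$ for every $i$.

Let $x=x_i$, and start with $W=\varnothing$.
While some $y\in A_i\setminus\{x\}$ satisfies $|(T_x\cap T_y)\setminus W|>w/r$, add $T_x\cap T_y$ to $W$.
After $r^2$ steps, we would have $|W|>rw$, contrary to the choice of $x_i$.
Thus the process stops earlier, and the choice of $x_i$ gives $|W|<rw/80$.
Define
\[
V_x=T_x\setminus(H(A_i)\cup W).
\]

Property (ii) follows from the stopping rule.
For (i), let $c$ be a point of some $V_x$, and let $i$ be the largest index with $c\in V_{x_i}$.
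Since $c\notin H(A_i)$, it lies in at most $r/100$ of the sets $T_{x_1},\ldots,T_{x_i}$.

For (iii), fewer than $r/8$ pairs $\gamma$ satisfy $|T_{x,\gamma}\cap H(A_i)|\ge w/10$, by the choice of $x=x_i$.
Fewer than $r/8$ pairs satisfy $|T_{x,\gamma}\cap W|\ge w/10$, since the sets $T_{x,\gamma}$ are pairwise disjoint.
These pairs cover fewer than $r/2$ elements of $[r]$, and we let $J_x$ consist of the others.
\end{proof}

We finish with the Lov\'asz local lemma~\cite[Chapter~5]{AS}.
Suppose that each of finitely many events has probability at most $p$ and is mutually independent of all but at most $D$ of the others.
If $ep(D+1)\le1$, then with positive probability none of them occurs.

\begin{proposition}\label{prop:large}
The families $\F_1,\ldots,\F_n$ form an $(n,k)$-packing system on $[d]$.
Consequently, $\pd K(n,k)=O(k\log n/\log\log n)$ for $\sqrt{\ln n}\le k\le n/2$, with an absolute implied constant.
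\end{proposition}

\begin{proof}
Let $A\in\binom{[n]}k$, and let $V_x$ and $J_x$ be given by Lemma~\ref{lem:trimming}.
Choose $v_x\in J_x$ independently and uniformly at random for $x\in A$, and define
\[
Z_x=V_x\cap\bigcup_{\gamma\ni v_x}T_{x,\gamma},
\qquad
\xi_{x,\gamma}=\sum_{y\in A\setminus\{x\}}\frac rw\,|T_{x,\gamma}\cap V_x\cap Z_y|.
\]
The summands of $\xi_{x,\gamma}$ are independent, and they lie in $[0,1]$ by Lemma~\ref{lem:trimming}(ii).
A point of $V_y$ belongs to exactly one set $T_{y,\gamma'}$, so it lies in $Z_y$ with probability at most $2/|J_y|\le4/r$.
By Lemma~\ref{lem:trimming}(i),
\[
\mathbb E\,\xi_{x,\gamma}\le\frac rw\cdot w\cdot\frac r{100}\cdot\frac4r=\frac r{25}.
\]
Since $2^\alpha\le1+\alpha$ for $\alpha\in[0,1]$, we have $\mathbb E\,2^{\xi_{x,\gamma}}\le e^{r/25}$.
Markov's inequality gives
\[
\Pr(\xi_{x,\gamma}\ge r/4)\le e^{r/25}2^{-r/4}\le e^{-r/10}.
\]

Each $V_x$ meets at most $r^3w$ of the sets $V_y$.
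Thus each $\xi_{x,\gamma}$ depends on at most $r^3w$ of the variables $v_y$, and each $v_y$ affects at most $r^5w$ of the sums $\xi_{x,\gamma}$.
We may therefore take $D=r^8w^2\le(\ln n)^3$.
Since $r\ge(\ln n)^{1/21}$, the local lemma gives a choice with $\xi_{x,\gamma}<r/4$ for all $x$ and $\gamma$.

For this choice, let
\[
S_x=Z_x\setminus\bigcup_{y\in A\setminus\{x\}}Z_y.
\]
These sets are pairwise disjoint.
If $v_x\in\gamma$, then Lemma~\ref{lem:trimming}(iii) yields
\[
|S_x\cap T_{x,\gamma}|>\frac{4w}5-\frac w4>\frac w2.
\]
Hence $S_x\in\F_x$ for every $x\in A$.
The last assertion follows from Proposition~\ref{prop:system-bound}.
\end{proof}

We now drop the standing assumptions of this subsection and combine the bounds.

\begin{theorem}\label{thm:uniform}
For every $C\ge1$, there is a constant $C'$ such that
\[
\frac k5\min\left\{k,\frac{\log n}{\log\log n}\right\}
\le\pd K(n,k)\le
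C'k\min\left\{k,\frac{\log n}{\log\log n}\right\}
\]
whenever $k\ge2$ and $k^5\le n\le2^{k^C}$.
\end{theorem}

\begin{proof}
The lower bound is Proposition~\ref{prop:hall}.
For the upper bound, we may assume that $n$ is large, since finitely many pairs $(n,k)$ can be absorbed into $C'$.
As $\log\log n\le C\log k$, Proposition~\ref{prop:small} gives $\pd K(n,k)\le(C+2)(400k)^2$.
This settles the case $k\le\log n/\log\log n$.
In the remaining case $k\ge\sqrt{\ln n}$, and Proposition~\ref{prop:large} applies.
\end{proof}

\begin{table}[htbp]
\centering
\caption{The Prague dimension of $K(n,k)$.}
\label{tab:status}
\begin{tabular}{l l}
\toprule
Range & $\pd K(n,k)$\\
\midrule
$k$ fixed, $n\to\infty$ & $(k/2+o(1))\log\log n$\\
$k^5\le n\le k^k$ & $\Theta(k\log n/\log\log n)$\\
$k^k\le n\le2^{k^C}$, $C$ fixed & $\Theta(k^2)$\\
$2k\le n<k^5$ & not determined here\\
$k\to\infty$, $\log\log n/\log k\to\infty$ & not determined here\\
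\bottomrule
\end{tabular}
\end{table}

The first row of Table~\ref{tab:status} is Theorem~\ref{thm:main}, and the next two follow from Theorem~\ref{thm:uniform}.
The condition $n\ge k^5$ is needed only for the lower bound, where the sets $E(A,x)$ have to be avoided.

\medskip
\noindent\textbf{Problem.}
Determine whether $\pd K(n,k)$ has order $k\log(n/k)/\log\log(n/k)$ for $4k\le n<k^5$.

\end{document}
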